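\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=(\roman*),leftmargin=2em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qt}{\widetilde{\mathbb{Q}}}
\newcommand{\Lt}{\widetilde{L}}
\newcommand{\mut}{\widetilde{\mu}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\cA}{\mathcal{A}}
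\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\title[Feller's test on domains with corners]{Feller's test and the martingale property of stochastic exponentials on multi-dimensional domains with corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We extend Feller's boundary test and the Mijatovi\'c--Urusov martingale criterion to diffusions whose state space has faces, edges and corners of any codimension. The diffusion is assumed to be regular singular: in suitable coordinates and on a suitable clock, its magnifications at each boundary point converge at a H\"older rate to a scale-invariant model. No reversibility, independence or reduction to one dimension is assumed. A boundary point is called attracting if the angular part of its model is conservative and an average of the Fichera drift is positive. We prove that on every boundary stratum the exit law is equivalent to surface measure on the attracting points. This gives a necessary and sufficient condition for a stochastic exponential to be a true martingale. The condition covers the critical cases, integrands that are singular on several intersecting faces, and absorbing boundaries that retain part of the mass. If the original diffusion does not exit, the condition is pointwise. In general it holds only almost everywhere: we exhibit an exponential that is a martingale exactly when a given closed set is Lebesgue null. Applications include correlated multi-factor $3/2$ and $4/2$ models.
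\end{abstract}
\maketitle

\section{Introduction}

Consider a diffusion in a domain $D\subset\R^d$,
\begin{equation}\label{eq:Y}
dY_t=\mu(Y_t)\,dt+\sigma(Y_t)\,dW_t,\qquad Y_0=y\in D,
\end{equation}
run under a law $\Prob_y$ until the time $\zeta$ at which it leaves $D$, and the stochastic exponential
\begin{equation}\label{eq:S}
S_t=\exp\Big(\int_0^t\theta(Y_s)\cdot dW_s-\tfrac12\int_0^t|\theta(Y_s)|^2ds\Big),\qquad t<\zeta .
\end{equation}
From time $\zeta$ on, $S$ is frozen at its limit, which may be zero. If $S$ is a discounted price, a failure of the martingale property is a bubble. If $S$ is a candidate density, it invalidates the change of measure. The problem is to detect this failure from the coefficients.

For $d=1$ the answer has two parts. Feller's test \cite{Fel52} determines which endpoints are reached by the diffusion with drift $\mut=\mu+\sigma\theta$. Mijatovi\'c and Urusov \cite{MU12} showed that $S$ is a martingale exactly when each of these endpoints passes a second integral test, which expresses the finiteness of $\int|\theta|^2dt$.

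For $d\ge2$, Bayraktar and Xing \cite{BX26} give an exact criterion on smooth boundaries in terms of the Fichera drift. It requires $\mut$ to be continuous up to the boundary and $\zeta=\infty$ under $\Prob_y$, together with a side condition in the critical case. They also solve several families in which $\theta$ is singular along a single piece of the boundary. Among the problems they leave open \cite[Sec.~8]{BX26} are intersections of faces, and accessible boundaries at which part of the mass of $S$ survives. This paper solves both, in all dimensions, for diffusions with \emph{regular singular} boundaries. These are the boundaries at which drift and noise are in balance, as they are for Bessel, square-root and $3/2$ processes, or at which the noise dominates.

\subsection{The strategy}
Let $\Qt_y$ be the law of the diffusion with drift $\mut$. Then
\begin{equation}\label{eq:mass}
1-\E_y[S_T]=\Qt_y\Big(\zeta\le T,\ \int_0^\zeta|\theta(Y_t)|^2dt=\infty\Big).
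\end{equation}
So it is not enough to know whether the shifted diffusion exits. We have to find where it exits and how it approaches the exit point.

Near a point of a boundary stratum of codimension $m$, use coordinates $y=(z,x)$, with $z$ along the stratum and $x$ in a cone $K\subset\R^m$. Magnifying the generator at that point produces a scale-invariant operator $M$. Under $M$ the direction $x/|x|$ is, after a time change, a diffusion on the spherical section of $K$. If this angular diffusion is conservative, with invariant law $\pi$, we define the \emph{mean Fichera drift}
\begin{equation}\label{eq:Fbar}
\Fb=\int F\,d\pi,\qquad F=-|x|^2M\log|x| .
\end{equation}
The point is \emph{attracting} if the angular diffusion is conservative and $\Fb>0$.

Passing from $M$ to the actual diffusion is the difficult part. The section of $K$ has corners of its own, at which $F$ is unbounded. The two diffusions have different covariances, so Girsanov's theorem does not compare them. A face that is critical for $M$ may be accessible for the actual diffusion at every scale. The main tool is the estimate
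\[
\E\int_0^{\tau_r}\dist(Y_t,\partial D)^{\beta-2}\,dt\le C_\beta r^\beta\qquad(0<\beta\le1),
\]
where $\tau_r$ is the exit time from the part of $D$ in a ball of radius $r$. We prove it by induction on the codimension. It holds whether or not the boundary is accessible, and it is stable under perturbation of the coefficients.

\subsection{Main results}
Precise statements are in Section~\ref{sec:criterion}.
\begin{itemize}[leftmargin=2em]
\item \emph{The exit law} (Theorem~\ref{thm:exit}). On each stratum, the law of the exit point of a regular singular diffusion has the same null sets as surface measure restricted to the attracting points.
\item \emph{The martingale property} (Theorem~\ref{thm:mart}). Call a point \emph{leaking} if it is attracting for the shifted diffusion, the approach to it takes finite time, and $\int|\theta|^2dt$ diverges during the approach. The last two properties are read off from the order of the coefficients at the point. In the absence of explosion at infinity,
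\[
S\text{ is a true martingale}\iff\text{the leaking points form a null set in every stratum.}
\]
\item \emph{Inaccessible boundaries} (Corollary~\ref{cor:main}). If $\zeta=\infty$ under $\Prob_y$ and the shifted generator is itself regular singular, the criterion becomes $\Fb\le0$ on all of $\partial D$. Equality is allowed on any number of strata at once.
\item \emph{Volatility models} (Section~\ref{sec:appl}). We obtain an exact criterion for correlated square-root factors when the volatility is singular in all of them, and a closed-form threshold for a model that loses mass only when all $d$ factors vanish together. Example~\ref{ex:cantor} shows that ``null'' cannot be replaced by ``empty'' above.
\end{itemize}

\subsection{Relation to the literature}
Formula \eqref{eq:mass} is standard \cite{Ruf15,CG18}. Averaging a radial drift against an angular invariant law is Khasminskii's idea \cite{Kha67}; see also \cite[Ch.~6]{Pin95}. For exactly scale-invariant processes, attainability of a vertex was studied by Varadhan--Williams \cite{VW85} and Kwon--Williams \cite{KW91} in the case of reflected Brownian motion, and by Bass--Pardoux \cite{BP87} for piecewise constant covariances. The quantity \eqref{eq:Fbar} belongs to this tradition. What is added here is that it governs diffusions with variable coefficients and nested singular strata, including the critical cases, and that it determines the null sets of the exit law.

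Earlier tests at corners include the projection test of Ramasubramanian \cite{Ram88}, used in \cite[Prop.~5.1]{BX26}, the collision criteria of Bruggeman--Sarantsev \cite{BS18}, L\'epingle's conditions for oblique Bessel processes in a quadrant \cite{Lep15}, and the condition of Guasoni--Mayerhofer on the simplex \cite{GM26}. These are sufficient conditions. Epstein--Pop \cite{EP19} describe hitting distributions of Kimura diffusions on manifolds with corners. Their operators do not include constant correlations between square-root factors, or drifts that are singular on the other faces. Both features occur in Section~\ref{sec:appl}. The exact results of \cite[Prop.~5.2, Thms.~6.2 and 6.3]{BX26} concern one singular stratum.

The proofs use the Krylov--Safonov estimate and Lamperti's method for walks with asymptotically zero drift \cite{Lam60}. The principle that summable perturbations preserve absolute continuity of the exit law is familiar from uniformly elliptic equations \cite{FJK84}.

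\subsection{Organization}
Section~\ref{sec:prelim} collects standard tools, and Section~\ref{sec:criterion} states the theorems. Section~\ref{sec:local} analyses one stratum, assuming the occupation estimate near the others. Section~\ref{sec:induction} carries out the induction over strata, and Section~\ref{sec:proof} completes the proofs. Section~\ref{sec:appl} contains the applications and Section~\ref{sec:concl} concludes. Appendix~\ref{app} proves \eqref{eq:mass}.

\section{The reduction to an exit problem}\label{sec:prelim}

\subsection{The loss-of-mass formula}
By an \emph{operator} on a domain we mean $L=\frac12\tr(a\nabla^2)+b\cdot\nabla$, with locally H\"older coefficients and $a$ positive definite. It determines a strong Markov diffusion $Y$ up to the lifetime $\zeta$, the limit of the exit times from a compact exhaustion of the domain \cite[Ch.~1]{Pin95}. We write $\Q_y$ for its law, and $Y_{\zeta-}$ for the limit of the path when it exists. In Sections~\ref{sec:local}--\ref{sec:proof}, expectations refer to the operator under discussion.

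\begin{assumption}\label{ass}
The functions $\sigma$ and $\theta$ are measurable and locally bounded on $D$. The matrix $\sigma\sigma^\top$ is positive definite, and $\sigma\sigma^\top$, $\mu$ and $\mut=\mu+\sigma\theta$ are locally H\"older continuous on $D$.
\end{assumption}

Let $\Lt$ be the operator with covariance $\sigma\sigma^\top$ and drift $\mut$. We realize $\Prob_y$ and $\Qt_y$ on the canonical space of $(Y,W)$, as in \cite[Sec.~2.1]{BX26}.

\begin{lemma}\label{lem:mass}
Under Assumption~\ref{ass}, formula \eqref{eq:mass} holds. If $\Prob_y(\zeta=\infty)=1$, then $\E_y[S_T]=\Qt_y(\zeta>T)$.
\end{lemma}

\subsection{Interior estimates}
The next lemma states the support theorem and the Krylov--Safonov estimate \cite[Secs.~I.8 and V.7]{Bas98}. A bounded drift is included by Girsanov's theorem.

\begin{lemma}\label{lem:int}
Suppose $H^{-1}I\le a\le HI$ and $|b|\le H$ in the region concerned. There is $c=c(d,H)>0$ with the following properties.
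\begin{enumerate}
\item If $\phi$ is an $H$-Lipschitz curve on $[0,T]$ with $T\le H$ and $\phi(0)=y$, then $\Q_y(\sup_{t\le T}|Y_t-\phi(t)|<1/H)\ge c$.
\item If a compact set $A$ fills a third of $B(0,1)$ and $|y|\le1$, then with probability at least $c$ the path hits $A$ before time $1/c$ and before leaving $B(0,2)$.
\end{enumerate}
\end{lemma}

We also use interior regularity, Schauder estimates and the strong maximum principle \cite{GT01}. In particular, $y\mapsto\Q_y(Y_{\zeta-}\in E)$ solves $Lv=0$, so it is positive everywhere or nowhere. The conditional Borel--Cantelli lemma is used in the following form: a series of uniformly bounded nonnegative adapted variables diverges almost surely on the event where the series of their conditional expectations diverges.

\section{Regular singular boundaries: the mean Fichera criterion}\label{sec:criterion}

\subsection{Tangent models}
On any domain, $\delta$ denotes the distance to the complement, which we call the \emph{depth}. Two operators are compared by the scale-invariant quantity
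\[
|L-L'|:=|a-a'|+\delta\,|b-b'| .
\]
Fix constants $\Lambda\ge2$ and $\alpha\in(0,1)$.

\begin{definition}[models]
A \emph{wedge} of codimension $m\ge1$ is a set $G=\R^{d-m}\times K$, where $K\subset\R^m\setminus\{0\}$ is a nonempty open cone, such that any $y,y'\in G$ are joined by a curve of length at most $\Lambda|y-y'|$ on which $\delta\ge\Lambda^{-1}\min\{\delta(y),\delta(y')\}$. We write $y=(z,x)$. The set $\{x=0\}$ is the \emph{spine}, and we identify $z$ with $(z,0)$.

A \emph{model} is an operator $M$ on $G$ whose coefficients depend only on $x$, with $a$ homogeneous of degree $0$ and $b$ of degree $-1$, such that $\Lambda^{-1}I\le a\le\Lambda I$, $\delta|b|\le\Lambda$, and
\[
|a(y)-a(y')|+\delta(y)|b(y)-b(y')|\le\Lambda\big(|y-y'|/\delta(y)\big)^\alpha\qquad\text{for }|y-y'|\le\delta(y)/2 .
\]
\end{definition}

Convex cones give wedges, because $\delta$ is concave on them. So does $K=\R^m\setminus\{0\}$ for $m\ge2$.

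Let $Y=(Z,X)$ be the diffusion of a model $M$. On the clock $\int|X_t|^{-2}dt$, the direction $X/|X|$ is a diffusion on $\Omega=K\cap S^{m-1}$, with generator $\cA f=|x|^2M[f(x/|x|)]$. We call $M$ \emph{conservative} if this \emph{angular diffusion} has infinite lifetime. The function $F$ in \eqref{eq:Fbar} is
\[
F(\omega)=\langle a^{xx}(\omega)\omega,\omega\rangle-\tfrac12\tr a^{xx}(\omega)-\langle b^x(\omega),\omega\rangle,\qquad\omega\in\Omega ,
\]
where $a^{xx}$ and $b^x$ are the covariance and the drift of $X$.

\begin{definition}[charts]
Let $L$ be an operator on $D$, and let $\partial D$ be partitioned into \emph{strata} $\Sigma_1,\Sigma_2,\dots$. A \emph{chart} of size $R$ at $p\in\Sigma_m$ consists of a wedge $G$ of codimension $m$, models $L_z$ on $G$ for $|z|<1$, and a $C^3$ diffeomorphism $\Phi$ of the unit ball onto a neighbourhood of $p=\Phi(0)$, such that:
\begin{enumerate}
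\item $R^{-1}\Phi$ and its inverse are $\Lambda$-Lipschitz, and $|\nabla^2\Phi|\le\Lambda R$;
\item $\Phi^{-1}(D)=G\cap B(0,1)$, and $\Phi$ sends the spine into $\Sigma_m$ and the rest of $\partial G$ into $\Sigma_1\cup\dots\cup\Sigma_{m-1}$;
\item the pull-back of $R^2L$, again written $L$, satisfies
\begin{equation}\label{eq:rate}
|L-L_z|(y)\le\Lambda|y-z|^\alpha\qquad\text{for }y\in G\cap B(0,1),\ |z|<1 .
\end{equation}
\end{enumerate}
We call $L_z$ the \emph{tangent model} at $\Phi(z)$.
\end{definition}

On $B(0,1/2)$, a chart changes $\delta/R$ and $|L-L'|$ by bounded factors only. Letting $y\to z$ along a ray in \eqref{eq:rate} gives
\begin{equation}\label{eq:zz}
|L_z-L_{z'}|\le\Lambda|z-z'|^\alpha .
\end{equation}

\begin{definition}[regular singular operators]
Regular models are defined by induction on the codimension $m$. A model on $G$ is \emph{regular} if $\partial G$ has strata $\Sigma_1,\dots,\Sigma_m$, the last being the spine, such that each $p\in\Sigma_j$ with $j<m$ has a chart with regular models and of size at least $\delta_j(p)/\Lambda$. Here
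\[
\delta_j:=\dist(\cdot,\Sigma_{j+1}\cup\dots\cup\Sigma_m).
\]
An operator on $D$ is \emph{regular singular} if $\partial D$ has strata $\Sigma_1,\dots,\Sigma_d$ such that each boundary point has a chart with regular models. The constants $\Lambda,\alpha$ and the size of this chart may depend on the point.
\end{definition}

Every model of codimension one is regular. Proposition~\ref{prop:class} verifies the definition for a large class of operators on orthants. The stratum $\Sigma_m$ is a submanifold of codimension $m$ and carries a surface measure, which is counting measure when $m=d$.

\subsection{The mean Fichera drift and the statement of the theorems}
We show below that the angular diffusion of a conservative regular model has a unique invariant probability $\pi$, and that $F\in L^1(\pi)$ (Lemma~\ref{lem:corr} and Proposition~\ref{prop:ind}). Thus $\Fb$ is defined by \eqref{eq:Fbar}.

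\begin{definition}
A regular model is \emph{attracting} if it is conservative and $\Fb>0$. A boundary point is attracting if its tangent model is.
\end{definition}

By Lemma~\ref{lem:walk}(ii) and Proposition~\ref{prop:ind}(iii), a regular model is attracting exactly when its diffusion converges to the spine almost surely. Tangent models from two charts differ by a linear map and a constant factor, so the notion does not depend on the chart.

For $m=1$ the set $\Omega$ is a point. For example, the factor $dV=(\alpha_1-\kappa_1V)dt+\eta_1\sqrt V\,dW$, in the coordinate $x=2\sqrt V/\eta_1$, has $\Fb=1-2\alpha_1/\eta_1^2$. This is a positive multiple of its classical Fichera drift.

\begin{definition}
Let $f\ge0$ be measurable and locally bounded on $D$, and let $p\in\partial D$. We call $f$ \emph{mild} at $p$ if $\delta(y)^2f(y)=O(|y-p|^\beta)$ for some $\beta>0$. We call $f$ \emph{heavy} at $p$ if, in a chart, $\delta^2f$ is bounded away from zero near $p$ on a set $\{x\in K'\}$, where $K'\subset K$ is a nonempty open cone.
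\end{definition}

Neither notion depends on the chart. If $\delta|\theta-\theta_p|=O(|y-p|^\alpha)$, with $\theta_p$ a continuous function of $x$ that is homogeneous of degree $-1$, then $|\theta|^2$ is mild when $\theta_p\equiv0$ and heavy otherwise.

\begin{theorem}\label{thm:exit}
Let $L$ be regular singular on $D$, and let $y\in D$.
\begin{enumerate}
\item Almost surely one of the following occurs: $\zeta<\infty$ and $Y_{\zeta-}$ exists in $\partial D$; or $|Y_t|\to\infty$ as $t\uparrow\zeta$; or $Y$ spends infinite time in some compact subset of $D$.
\item For a Borel set $E\subset\Sigma_m$, we have $\Q_y(Y_{\zeta-}\in E)>0$ if and only if the attracting points of $E$ have positive surface measure.
\item Almost surely on $\{Y_{\zeta-}\in\partial D\}$, the integral $\int_0^\zeta f(Y_t)dt$ is finite if $f$ is mild at $Y_{\zeta-}$, and infinite if $f$ is heavy at $Y_{\zeta-}$.
\end{enumerate}
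\end{theorem}

\begin{theorem}\label{thm:mart}
Let Assumption~\ref{ass} hold, and suppose there is no explosion at infinity:
\begin{equation}\label{eq:noexp}
\Qt_y\big(\zeta<\infty,\ |Y_t|\to\infty\text{ as }t\uparrow\zeta\big)=0 .
\end{equation}
Suppose $\Lt=qL$, where $q$ is a positive function and $L$ is regular singular. Assume that at every boundary point each of $1/q$ and $|\theta|^2/q$ is mild or heavy. Call a boundary point \emph{leaking} if it is attracting, $1/q$ is mild there, and $|\theta|^2/q$ is heavy there.

Then $S$ is a true martingale if and only if the leaking points have surface measure zero in each of $\Sigma_1,\dots,\Sigma_d$.
\end{theorem}

\begin{corollary}\label{cor:main}
Let Assumption~\ref{ass} and \eqref{eq:noexp} hold. Suppose $\Prob_y(\zeta=\infty)=1$ and $\Lt$ is regular singular. The following are equivalent:
\begin{enumerate}
\item $S$ is a true martingale;
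\item no boundary point is attracting;
\item every tangent model is conservative and has $\Fb\le0$.
\end{enumerate}
\end{corollary}

\begin{remark}[weighted distances]
For a conservative regular model,
\[
\Fb=\min_\phi\,\sup_\Omega\,(F-\cA\phi)=\max_\phi\,\inf_\Omega\,(F-\cA\phi),
\]
where $\phi$ ranges over bounded $C^2$ functions. Indeed, the function $\psi$ of Lemma~\ref{lem:corr} gives $F-\cA\psi\equiv\Fb$. A strictly better $\phi$ would make $\cA(\phi-\psi)$ of one sign and bounded away from zero, which It\^o's formula forbids. So $\Fb\le0$ exactly when the logarithm of some weighted distance $|x|e^{\phi(x/|x|)}$ is subharmonic for the model. The projection test corresponds to $\phi=0$, and the ellipsoidal distance of \cite[Ex.~5.2]{BX26} is another particular choice.
\end{remark}

\begin{remark}[infinity]
Parts (ii) and (iii) of Theorem~\ref{thm:exit} are proved in a single chart, so infinity can be treated as a boundary point after inversion. For instance, let $D=\R^d$ with $d\ge2$, put $\omega=y/|y|$, and suppose
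\[
\sigma\sigma^\top=|y|^{2+\ell}\big(a_0(\omega)+O(|y|^{-\alpha})\big),\qquad\mut=|y|^{1+\ell}\big(b_0(\omega)+O(|y|^{-\alpha})\big),
\]
with $a_0,b_0$ H\"older continuous and $a_0$ positive definite. In the variable $x=y/|y|^2$ we have $\Lt=|x|^{2-\ell}L$, with $L$ regular singular at $0$. Explosion therefore has positive probability exactly when $\ell>0$ and $\Fb>0$.
\end{remark}

\section{Local analysis at one stratum}\label{sec:local}

\subsection{Occupation bounds and steps}
Let $M$ be a model on $G$. An operator $L$ on $G$ is an \emph{$\eps$-perturbation} of $M$ if $|L-M|\le\eps$. We always take $\eps\le1/(2\Lambda)$. This class is preserved by translations along the spine and by Brownian scaling. A statement about the path up to its exit from an open set needs $|L-M|\le\eps$ only on that set, since $L$ may be replaced by $\chi L+(1-\chi)M$ for cutoff functions $\chi$.

For a path started at $y$, put $\tau_r=\zeta\wedge\inf\{t:|Y_t-y|\ge r\}$. The path \emph{dies} in $B(y,r)$ if $\tau_r=\zeta$.

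\begin{definition}[property (O)]
The model $M$ has property (O) if for each $\beta\in(0,1]$ there are $\eps_\beta,C_\beta>0$ such that every $\eps_\beta$-perturbation satisfies
\begin{equation}\label{eq:O}
\E_y\int_0^{\tau_r}\delta(Y_t)^{\beta-2}dt\le C_\beta r^\beta
\end{equation}
for all $y\in G$ and $r>0$. It has (O) \emph{off the spine} if this holds for $r\le|x|/2$.
\end{definition}

Unless stated otherwise, constants in this section depend only on $d,\Lambda,\alpha$, on the constants in (O), and on the step size $h$ introduced below.

\begin{lemma}\label{lem:escape}
Let a perturbation of $M$ satisfy \eqref{eq:O} at $y$, with $\beta=\frac12$, for all radii up to $r$. There is $s_*\in(0,1)$ such that the following hold.
\begin{enumerate}
\item The time $\tau_r$ is finite and the path has a limit at $\tau_r$. If $\varsigma=\inf\{t:\delta(Y_t)\ge sr\}$, then $\Q_y(\tau_r<\varsigma\wedge\zeta)\le Cs^{1/2}$. With probability at least $\frac12$, the path dies or reaches depth $s_*r$ by time $\tau_r\wedge r^2$.
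\item Let $r\le|x|/2$. With probability at least $c$, either the path dies in $B(y,r)$, or $|X_{\tau_r}|\ge|x|+r/2$ and $\tau_r\ge r^2/2$.
\item Let $|y-y^*|\le Hr$ and $\delta(y^*)\ge s_*r$, and let a compact set $A$ fill a third of $B(y^*,s_*r/4)$. With probability at least $c_H$, either the path dies in $B(y,r)$, or it hits $A$ by time $r^2/c_H$ without leaving $B(y,(H+3)\Lambda r)$ or $\overline B(y,r)\cup\{\delta\ge s_*r/(2\Lambda)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The depth is bounded above on the ball. So \eqref{eq:O} makes $\tau_r$ and $\int_0^{\tau_r}|b|\,dt$ finite, and the limit exists. We may assume $s\le1$. Before $\varsigma$ we have $\delta^{-1}\le(sr)^{1/2}\delta^{-3/2}$ and $1\le(sr)^{3/2}\delta^{-3/2}$. Hence
\[
\E_y\int_0^{\varsigma\wedge\tau_r}|b|\,dt\le Cs^{1/2}r,\qquad\E_y[\varsigma\wedge\tau_r]\le Cs^{3/2}r^2 .
\]
By Doob's inequality, the maximal displacement up to $\varsigma\wedge\tau_r$ has mean at most $Cs^{1/2}r$. Markov's inequality gives both remaining claims.

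(ii) Apply (i) with radius $r/8$. Suppose the path reaches a point $(z',x')$ of depth at least $s_*r/8$. Depth increases along the ray $t\mapsto(z',x'+tx'/(r|x'|))$. By Lemma~\ref{lem:int}(i), the path stays within $s_*r/16$ of this ray for a time $2r^2$ with probability at least $c$. It then leaves $B(y,r)$ at a parameter $t\ge13r^2/16$, with $|X|\ge|x|+5r/8$.

(iii) After reaching depth $s_*r$, follow the curve to $y^*$ provided by the definition of a wedge, within distance $s_*r/(4\Lambda)$. Then apply Lemma~\ref{lem:int}(ii) in $B(y^*,s_*r/2)$.
\end{proof}

Fix $h\in(0,\frac1{20}]$ and cut the path into \emph{steps}. Put $T_0=0$. If $T_n<\zeta$, write $y_n=(z_n,x_n)=Y_{T_n}$, and let $T_{n+1}$ be the next time at which the path dies or leaves $B(y_n,h|x_n|)$. If it dies, $y_{n+1}$ denotes its limit. A path that converges to the spine survives infinitely many steps. A path that converges to any other boundary point dies in a step.

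Lemma~\ref{lem:escape}(ii) has three consequences, valid when \eqref{eq:O} with $\beta=\frac12$ holds for $r\le h|x|$.

First, the number of steps taken while $|X|/|x|$ stays in a fixed compact subset of $(0,\infty)$ has a geometric tail.

Second, with conditional probability at least $c$, a step either ends in death or adds at least $c$ to the angular clock. So $M$ is conservative exactly when its diffusion survives every step almost surely.

Third, since $\delta\le|x|$, the conditional mean of $\int_{T_n}^{T_{n+1}}\delta^{\beta-2}dt+|x_n|^\beta\mathbf 1_{\{T_{n+1}=\zeta\}}$ is at least $c|x_n|^\beta$. The steps begun before $\tau_r$ stay in $B(y,2r+|x|)$, and death occurs at most once. So if $M$ has the full property (O), its small perturbations satisfy
\begin{equation}\label{eq:sum}
\E_y\sum_{n:\,T_n<\tau_r}|x_n|^\beta\le C(r+|x|)^\beta .
\end{equation}

\subsection{Conservative models}
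In the rest of this section $M$ is conservative and has (O) off the spine. Put $[v]=\delta|\nabla v|+\delta^2|\nabla^2v|$.

\begin{lemma}\label{lem:holder}
There is $\gamma\in(0,\frac12)$, depending only on $d,\Lambda$ and $C_{1/2}$, with the following property. Let $y=(z,x)\in G$ with $|x|=1$. Suppose $|v|\le1$ and $|Mv|\le1/\delta$ on $G\cap B(y,\frac12)$. Then the oscillation of $v$ on $G\cap B(y,r)$ is at most $Cr^\gamma$ for $r\le\frac12$. If in addition $Mv$ has $\alpha$-H\"older seminorm at most $\delta(y)^{-1-\alpha}$ on $B(y,\delta(y)/4)$, then $[v](y)\le C\delta(y)^\gamma$.
\end{lemma}

\begin{proof}
Let $o(r)$ be the oscillation, let $H_0=5\Lambda+1$, and let $r$ be small. The diffusion does not die off the spine, so Lemma~\ref{lem:escape}(i) provides $y^*$ with $|y^*-y|\le r$ and $\delta(y^*)\ge s_*r$. Let $v_0$ be the infimum of $v$ on $G\cap B(y,H_0r)$. Replacing $v$ by $-v$ if necessary, we have $v\ge v_0+o(H_0r)/2$ on a compact set $A$ filling a third of $B(y^*,s_*r/4)$.

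Start at $y'\in G\cap B(y,r)$, and stop on hitting $A$ or on leaving $B(y',5\Lambda r)$. It\^o's formula, Lemma~\ref{lem:escape}(iii) with $H=2$, and \eqref{eq:O} give $v(y')\ge v_0+c\,o(H_0r)-Cr^{1/2}$. Thus
\[
o(r)\le(1-c)\,o(H_0r)+Cr^{1/2},
\]
and iteration proves the first claim. The second follows from the Schauder estimate on $B(y,\delta(y)/4)$.
\end{proof}

\begin{lemma}\label{lem:corr}\leavevmode
\begin{enumerate}
\item The angular diffusion has a unique invariant probability $\pi$, and $F\in L^1(\pi)$. There is $\psi\in C^2(\Omega)\cap C(\overline\Omega)$, vanishing at a prescribed point, such that $u=\log|x|+\psi(x/|x|)$ satisfies
\[
|\psi|\le C,\qquad Mu=-\Fb\,|x|^{-2},\qquad[u]\le C(\delta/|x|)^\gamma .
\]
\item If $M'$ is a second such model on $G$, with the same constants, and $|M-M'|\le\eps$, then $|\Fb-\Fb'|+\sup|u-u'|\le C\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
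(i) Let $\cR f(\omega)=\E_\omega\int_0^\infty e^{-s}f(\omega_s)ds$ be the resolvent of the angular diffusion. If $s_n$ is the angular time at $T_n$, then $\E e^{-s_n}\le e^{-cn}$. Applying \eqref{eq:O} to each step gives
\begin{equation}\label{eq:res}
\sup_\Omega\cR(\delta^{\beta-2})\le CC_\beta .
\end{equation}

Let $0\le f\le1$, and view $\cR f$ as a function on $G$. Take $r=\frac12$ and a point $y^*$ with $|y^*|\le2$ and $\delta(y^*)\ge s_*r$. One of the functions $\cR f$ and $\cR(1-f)=1-\cR f$ is at least $\frac12$ on half of $B(y^*,s_*r/4)$. By Lemma~\ref{lem:escape}(iii), that set is hit from any $(0,\omega)$ within bounded angular time with probability at least $c$. By the strong Markov property, the same function is at least $c$ everywhere. Hence
\begin{equation}\label{eq:dob}
\osc\cR f\le(1-c)\osc f
\end{equation}
for all bounded $f$. So $\cR$ has a unique invariant probability $\pi$. Since $\cR$ commutes with the semigroup, $\pi$ is also the unique invariant probability of the diffusion.

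As $|F|\le C/\delta$, estimate \eqref{eq:res} shows that $F\in L^1(\pi)$. By \eqref{eq:res} and \eqref{eq:dob}, the series $\psi=-\sum_{n\ge1}\cR^n(F-\Fb)$ converges uniformly and is bounded by $C$. It satisfies $\psi=\cR(\psi-F+\Fb)$, so interior regularity gives $\cA\psi=F-\Fb$. This is the equation for $u$. Lemma~\ref{lem:holder} and homogeneity give continuity up to the boundary and the bound on $[u]$. Subtract a constant to normalize $\psi$.

(ii) The bounded function $w=\psi-\psi'$ satisfies $\cA'w=\Fb'-\Fb+g$, where $g=|x|^2(M'-M)u$ and $|g|\le C\eps\delta^{\gamma-2}$ on $\Omega$. By It\^o's formula and \eqref{eq:res},
\[
w=\cR'w-(\Fb'-\Fb)-\cR'g,\qquad|\cR'g|\le C\eps .
\]
Integration against $\pi'$ gives $|\Fb-\Fb'|\le C\eps$. By \eqref{eq:dob}, $\osc w\le(1-c)\osc w+C\eps$. Since $w$ vanishes at a point, $|w|\le C\eps$.
\end{proof}

\subsection{The radial walk}
Let $L$ be an $\eps$-perturbation with $\eps\le\eps_\gamma\wedge\eps_{1/2}$. Suppose that on the ball of the first step $v$ is continuous up to $\partial G$, $Mv$ is bounded, and $[v]\le A(\delta/|x|)^\gamma$. Then $|(L-M)v|\le CA\eps|x|^{-\gamma}\delta^{\gamma-2}$ there. It\^o's formula and \eqref{eq:O} give the \emph{one-step formula}
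\begin{equation}\label{eq:step}
\Big|\E_yv(y_1)-v(y)-\E_y\int_0^{T_1}Mv(Y_t)dt\Big|\le CA\eps .
\end{equation}

Choose $N$ with $N\log(1+h/2)\ge2\sup|\psi|+1$, and call $N$ consecutive steps a \emph{block}. There is $C_1\ge1$ such that the first block stays in $B(y,C_1|x|)$ and changes $u$ by at most $C_1$. Its \emph{increment} is
\[
\Delta=u(y_N)-u(y)\ \text{ if the path survives the block},\qquad\Delta=C_1\ \text{ otherwise}.
\]

\begin{lemma}\label{lem:walk}\leavevmode
\begin{enumerate}
\item If $\Fb\le0$, then $\E_ye^{\nu\Delta}\ge1+c\nu^2-C\nu\eps$ for $0<\nu\le1$.
\item If $\Fb>0$, there are $\eps_0,\lambda>0$ and $\nu_0\in(0,1)$, depending also on $\Fb$, such that for $\eps\le\eps_0$ and $0<\nu\le\nu_0$,
\begin{equation}\label{eq:decay}
\E_y\big[|x_n|^\nu;\,T_n<\zeta\big]\le Ce^{-2\lambda\nu n}|x|^\nu .
\end{equation}
In particular, $Y$ converges to a boundary point almost surely, and $\E_y\sup_t|Y_t-y|^{\nu_0}\le C|x|^{\nu_0}$.
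\end{enumerate}
\end{lemma}

\begin{proof}
(i) Summing \eqref{eq:step} over the block gives $\E_y\Delta\ge-C\eps$. Applying Lemma~\ref{lem:escape}(ii) to each step gives $\Q_y(\Delta\ge1)\ge c$. Now use $e^{\nu t}\ge1+\nu t+c\nu^2t^2$ for $|t|\le C_1$.

(ii) Put $\Delta'=u(y_1)-u(y)-\mathbf 1_{\{T_1=\zeta\}}$. By \eqref{eq:step} and Lemma~\ref{lem:escape}(ii), $\E_y\Delta'\le-c\min\{\Fb,1\}+C\eps$. Since $\Delta'$ is bounded, $\E_ye^{\nu\Delta'}\le e^{-2\lambda\nu}$ for small $\eps$ and $\nu$. Iteration gives \eqref{eq:decay}. The last assertions follow because the step from $y_n$ moves the path by at most $h|x_n|$.
\end{proof}

\section{From one stratum to the next}\label{sec:induction}

\subsection{The occupation bound and non-attracting points}

\begin{proposition}\label{prop:ind}\leavevmode
\begin{enumerate}
\item Every regular model has property (O).
\item If a regular model is not conservative, there are $\eps,c>0$ and $n_0$ such that every $\eps$-perturbation, from every starting point, dies within $n_0$ steps with probability at least $c$.
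\item In a chart with regular models, the diffusion almost surely does not converge to a point $z$ of the spine for which $L_z$ is not attracting.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove the three statements together by induction on the codimension $m$. Let $M$ be a regular model of codimension $m$. When $m=1$ there are no boundary points off the spine, and the induction hypothesis is not used.

\emph{Step 1: (O) off the spine.} Fix $\beta$. Each point of the compact set $\{0\}\times\overline\Omega$ has a neighbourhood in which \eqref{eq:O} holds for all balls and all small perturbations $L$ of $M$. At an interior point this is because $L|\cdot-y|^2\ge c$ on small balls, so that $\E_y\tau_r\le Cr^2$. Near a boundary point, \eqref{eq:rate} makes $L$ a small perturbation of a regular model of lower codimension, and (i) applies to that model.

By compactness and scaling, \eqref{eq:O} holds for $r\le c_\beta|x|$. To reach $r\le|x|/2$, use steps with $h\le c_\beta\wedge c_{1/2}$. The number of them needed to leave $B(y,|x|/2)$ has bounded mean.

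\emph{Step 2: proof of (ii).} With positive probability the diffusion of $M$ converges to a boundary point off the spine. The set of such points is covered by the spines of countably many charts of lower codimension. By (iii) for those charts, one such point $p$ is attracting. By invariance we may take $p\in\{0\}\times\overline\Omega$.

Apply Lemma~\ref{lem:walk}(ii) in the chart at $p$. There is a ball $B^*$ with closure in $G$, close to $p$, from which every small perturbation of $M$ dies inside $B(p,\frac12)$ with probability at least $\frac12$. By Lemma~\ref{lem:escape}(iii), with probability at least $c$ a path from any $(0,\omega)$ dies or reaches $B^*$ without leaving $\{c\le|x|\le C\}$. So it dies in such a region with probability at least $c$. The number of steps taken in that region has a geometric tail, which gives $n_0$. Scaling covers all starting points.

\emph{Step 3: proof of (i).} Let $r>|x|/2$. Steps begun before $\tau_r$ have $|x_n|\le3r$. By Step~1 it suffices to prove \eqref{eq:sum} directly. There are three cases.

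If $M$ is not conservative, the total number of steps has bounded mean by (ii).

If $M$ is attracting, use \eqref{eq:decay} with $\nu\le\beta$ and the bound $|x_n|^\beta\le(3r)^{\beta-\nu}|x_n|^\nu$.

If $M$ is conservative and $\Fb\le0$, let $\xi_l$ be $u(y)$ plus the increments of the first $l$ blocks. Let $J$ be the number of blocks begun before $\tau_r$. For small $\eps$, Lemma~\ref{lem:walk}(i) shows that $e^{\beta\xi_{l+1}}-e^{\beta\xi_l}$ has conditional mean at least $c\beta^2e^{\beta\xi_l}$ on $\{l<J\}$. Also $e^{\beta\xi_l}\le Cr^\beta$ for $l\le J$. Summation gives $\E_y\sum_{l<J}e^{\beta\xi_l}\le C\beta^{-2}r^\beta$, which implies \eqref{eq:sum}.

By \eqref{eq:zz} and compactness, the constants in (O) can now be chosen uniformly for the models $L_z$ of a chart, when $z$ ranges over a compact set.

\emph{Step 4: proof of (iii).} Let $B'$ be a ball of small radius $s$ around a point $z^0$ of the spine. Let $A$ be the event that $Y$ converges to the spine without leaving $B'$. By a countable covering and the Markov property at rational times, it suffices to consider paths in such events.

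If $L_{z^0}$ is not conservative and $s$ is small, then $A$ is null by (ii). This disposes of all non-conservative points.

It remains to treat the set $E$ of points $z\in B'$ for which $L_z$ is conservative and $\Fb\le0$. Put $\eta=\alpha/2$. We claim that
\begin{equation}\label{eq:crit}
\Q_y(A)\le C|y-e|^\eta\log(1/|x|)+Cs^{\eta/2}\qquad\text{for }y\in G\cap B',\ e\in E,
\end{equation}
with $C$ independent of small $s$. Define $\xi_l$ as in Step~3, using the model $L_e$, and put
\[
\nu_l=\big(|y_{lN}-e|+|y-e|\big)^\eta,\qquad U_l=\exp(\nu_l\xi_l).
\]
After a block ending in death, keep the previous value of $\nu_l$. Stop the sequence at the end of the block in which the path dies or leaves $B'$. For small $s$ we have $\xi_l\le0$, so $0<U_l\le1$.

On the block starting at $y_{lN}$, \eqref{eq:rate} gives $|L-L_e|\le C\nu_l^2$. By Lemma~\ref{lem:walk}(i), the conditional mean of $e^{\nu_l\Delta}$ is at least $1+c\nu_l^2-C\nu_l^3\ge1$. Changing the exponent from $\nu_l$ to $\nu_{l+1}$ costs at most
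\[
|\nu_{l+1}-\nu_l|\,|\xi_{l+1}|\le C|x_{lN}|^\eta\log(1/|x_{lN}|)\le C|x_{lN}|^{\eta/2}.
\]
By \eqref{eq:sum}, $\E_yU_l\ge U_0-Cs^{\eta/2}$ for all $l$. On $A$ we have $U_l\to0$, since $\nu_l\ge|y-e|^\eta$. Hence $\Q_y(A)\le1-U_0+Cs^{\eta/2}$, which is \eqref{eq:crit}.

Fix $s$ with $Cs^{\eta/2}\le\frac12$. Almost surely on $A$ we have $\sum|x_n|^{1/2}<\infty$, by \eqref{eq:sum}. There are infinitely many $n$ with $|x_n|=\max_{j\ge n}|x_j|$, and for these
\[
|y_n-Y_{\zeta-}|\le\sum_{j\ge n}|x_j|\le|x_n|^{1/2}\sum_j|x_j|^{1/2}.
\]
If $Y_{\zeta-}\in E$, then \eqref{eq:crit} gives $\liminf_n\Q_{y_n}(A)\le\frac12$. But $\Q_{y_n}(A)\to1$ almost surely on $A$, by L\'evy's zero--one law. Therefore $A\cap\{Y_{\zeta-}\in E\}$ is null.
\end{proof}

\subsection{Perturbations of a conservative model}
A perturbation of a conservative model may reach the faces, since these may be critical. We need to know that it does so with polynomially small probability.

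Call a time interval \emph{$\eps$-bad} if the path dies in it, or if $\int\delta(Y_t)^{-2}dt>1/\eps$ over it. Call a family of balls \emph{safe} for $M$ if there are $\kappa,\eps_0\in(0,1)$ such that
\begin{equation}\label{eq:safe}
\Q_y\big([0,\tau_r]\text{ is $\eps$-bad}\big)\le\eps^\kappa
\end{equation}
whenever $B(y,r)$ is in the family, $\eps\le\eps_0$, $\delta(y)\ge\eps^\kappa r$ and $|L-M|\le\eps$. Safety is preserved by charts: to absorb the bounded factors, apply \eqref{eq:safe} with $\eps^{1/2}$ and decrease $\kappa$ and $\eps_0$.

Suppose the balls with $r\le c_0|x|$ are safe, $h\le c_0/8$, and Lemma~\ref{lem:escape} applies. Then from \emph{any} starting point
\begin{equation}\label{eq:two}
\Q_y\big(T_1<\zeta,\ [T_1,T_2]\text{ is $\eps$-bad}\big)\le C\eps^{\kappa/2},
\end{equation}
provided $|L-M|\le\eps\le\eps_0$ on $B(y,|x|/2)$. Indeed, by Lemma~\ref{lem:escape}(i), outside an event of probability $C\eps^{\kappa/2}$ a path that survives the first step visits a point of depth at least $5h|x|\eps^\kappa$ during it. The ball of radius $5h|x|$ around the first such point contains the path up to $T_2$, and \eqref{eq:safe} applies to it.

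\begin{proposition}\label{prop:safe}
For a conservative regular model, the balls with $r\le c_0|x|$ are safe for some $c_0>0$. The constants $c_0,\kappa,\eps_0$ depend only on $d,\Lambda,\alpha$ and the constants in (O).
\end{proposition}

\begin{proof}
We show by induction on $j=0,\dots,m-1$ that the balls with $r\le k_j\delta_j(y)$ are safe, for suitable $k_j>0$. Note that $\delta_0=\delta$ and $\delta_{m-1}=|x|$. For $j=0$ and small $k_0$, death is impossible and $\E_y\int_0^{\tau_r}\delta^{-2}dt\le C$. Markov's inequality gives \eqref{eq:safe}.

Assume the claim for $j-1$, and let $k_{j-1}\delta_{j-1}(y)<r\le k_j\delta_j(y)$. If $k_j$ is small, $y$ is within $2r/k_{j-1}$ of a point $p\in\Sigma_j$, whose chart has size at least $\delta_j(y)/(2\Lambda)$. So it suffices to prove, in the coordinates of this chart, that the balls with $|y|\le r\le r_0$ are safe, with $r_0$ and the other constants independent of $p$. In these coordinates the induction hypothesis says that balls near $0$ with $r\le c|x|$ are safe, with some exponent $\kappa$. Choose $h$ accordingly.

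Let $M_z$, $|z|<\frac14$, be the tangent models of the chart. They have (O) with constants controlled by those of $M$. To see this, scale a given ball into a tiny neighbourhood of $z$, where an $\eps$-perturbation of $M_z$ is a $2\eps$-perturbation of $M$. Each $M_z$ is conservative and has $\Fb\le0$. Otherwise Proposition~\ref{prop:ind}(ii) or Lemma~\ref{lem:walk}(ii) would make the diffusion of $M$ reach the boundary inside the chart, contrary to conservativeness. Let $u_z$ be given by Lemma~\ref{lem:corr}. By part (ii) of that lemma and \eqref{eq:zz}, $|u_z-u_{z'}|\le C|z-z'|^\alpha$.

Let $|L-M|\le\eps$ and $\delta(y)\ge\eps^{\kappa/2}r$. Let $J$ be the number of blocks begun before $\tau_r$. Put
\[
\xi_l=u_{z_{lN}}(y_{lN})-\log r-C_2,\qquad\nu=\eps^{\kappa/16},\qquad U_l=e^{\nu\xi_l},
\]
with $\xi_{l+1}=\xi_l+C_1$ after a block ending in death. Here $C_2$ is chosen so that $\xi_l\le0$ for $l\le J$. On the block starting at $y_{lN}$ we have $|L-M_{z_{lN}}|\le\eps+C|x_{lN}|^\alpha$. Updating the index of $u$ costs at most $C|x_{lN}|^\alpha$. For small $\eps$ and $r_0$, Lemma~\ref{lem:walk}(i) therefore gives
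\[
\E[U_{l+1}\mid\cF_{T_{lN}}]\ge(1+c\nu^2)U_l-C\nu|x_{lN}|^\alpha\qquad\text{on }\{l<J\}.
\]
Let $J'$ be the minimum of $J$ and the first $l$ with $U_l<\frac12$. Optional stopping and \eqref{eq:sum} yield
\[
\tfrac12\Q_y(J'<J)+\tfrac c2\nu^2\,\E_yJ'\le1-U_0+C\nu\le C\nu\log(1/\eps).
\]
Hence $\Q_y(J>\nu^{-2})\le C\nu\log(1/\eps)$.

Apply \eqref{eq:safe} to the first step and \eqref{eq:two} to the later ones, with $\eps^{1/2}$ in place of $\eps$. The probability that one of the first $N\nu^{-2}$ steps is $\eps^{1/2}$-bad is at most $C\nu^{-2}\eps^{\kappa/4}=C\eps^{\kappa/8}$. Outside these two events the path survives, and
\[
\int_0^{\tau_r}\delta^{-2}dt\le N\nu^{-2}\eps^{-1/2}\le1/\eps .
\]
This proves \eqref{eq:safe} with exponent $\kappa/32$, for small $\eps$.
\end{proof}

\section{The exit law}\label{sec:proof}

\subsection{Comparison with the tangent exit laws}
Fix an attracting point $z^0$ in a chart. By Proposition~\ref{prop:ind}(ii), the non-conservative points of the spine form an open set. By Lemma~\ref{lem:corr}(ii), the conservative points near $z^0$ are attracting. So the attracting points in a small closed ball around $z^0$ form a compact set $E_0$. Choose $h$ so that \eqref{eq:two} holds for all $L_e$ with $e\in E_0$, which is possible by Proposition~\ref{prop:safe}.

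Replace $L$ by $\chi L+(1-\chi)L_{z^0}$, where $\chi$ has small support and equals $1$ near $z^0$. Shrink the ball defining $E_0$ so that $\chi=1$ near $E_0$. By the Markov property, this does not affect the null events among paths converging to $E_0$. Now $L$ and all $L_e$, $e\in E_0$, satisfy \eqref{eq:decay} with common constants. Fix $\nu=\nu_0$. By Markov's inequality,
\begin{equation}\label{eq:good}
\Q_y(\mathcal G_H)\ge1-CH^{-\nu},\qquad\text{where }\ \mathcal G_H:=\big\{|x_n|\le H|x|e^{-\lambda n}\text{ whenever }T_n<\zeta\big\}.
\end{equation}

For $e\in E_0$, let $P_e(y,\cdot)$ be the law of $Y_{\zeta-}$ under the model $L_e$. It is a probability on the spine, and Lemma~\ref{lem:walk}(ii) gives
\begin{equation}\label{eq:tail}
\int|w-y|^\nu P_e(y,dw)\le C|x|^\nu .
\end{equation}

\begin{lemma}\label{lem:tv}
The laws $P_e(y,\cdot)$ are absolutely continuous. There is $\eta\in(0,\alpha]$ such that, in total variation,
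\[
\|P_e(y,\cdot)-P_{e'}(y,\cdot)\|\le C|e-e'|^\eta .
\]
\end{lemma}

\begin{proof}
There is nothing to prove if $m=d$. Otherwise, scale so that $|x|=1$. For Borel $\phi$ with $0\le\phi\le1$, the function $P_e\phi$ is a bounded solution of $L_ev=0$. By Lemma~\ref{lem:holder} and translation invariance, shifting $P_e(y,\cdot)$ by $w$ changes it by at most $C|w|^\gamma$ in total variation. So mollification at scale $s$ changes it by at most $Cs^\gamma$. In particular it is absolutely continuous.

Next let $\phi$ be bounded with $\nu$-H\"older seminorm at most $1$, and put $v=P_e\phi$. By \eqref{eq:tail}, $|v(z',x')-\phi(z')|\le C|x'|^\nu$. Lemma~\ref{lem:holder} then gives $[v]\le C|x'|^\nu(\delta/|x'|)^\gamma$ at $(z',x')$. Sum \eqref{eq:step} along the diffusion of $L_{e'}$, using \eqref{eq:zz} and \eqref{eq:decay}. Since $v(y_n)\to\phi(Y_{\zeta-})$, we get $|P_e\phi(y)-P_{e'}\phi(y)|\le C|e-e'|^\alpha$.

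By mollification, the total variation distance is at most $Cs^\gamma+C|e-e'|^\alpha s^{-\nu}$. Optimize over $s$.
\end{proof}

Let $E\subset E_0$ be nonempty and compact. Put $d_E=\dist(\cdot,E)$, and choose measurably a nearest point $e(y)\in E$. For Borel $\phi$ with $0\le\phi\le1$, set
\[
V_\phi(y)=(P_{e(y)}\phi)(y).
\]
By Lemma~\ref{lem:holder} this is also defined at boundary points off the spine. On a step from a point $y$ near $E$, we have $|L-L_{e(y)}|\le Cd_E(y)^\alpha$ and $|e(y_1)-e(y)|\le Cd_E(y)$. So \eqref{eq:step} and Lemma~\ref{lem:tv} give $|\E_yV_\phi(y_1)-V_\phi(y)|\le Cd_E(y)^\eta$.

Let $J$ be the first $n$ at which $T_n=\zeta$ or $d_E(y_n)>H^2|x|e^{-\lambda n}$. If $H^2|x|$ is small, summation gives
\begin{equation}\label{eq:V}
\big|\E_yV_\phi(y_{n\wedge J})-V_\phi(y)\big|\le C(H^2|x|)^\eta\qquad\text{for all }n .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:exit}}
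\begin{proof}
(i) Let $D_k=D\cap B(0,k)$. Near each boundary point, $L$ is a small perturbation of a regular model. By Proposition~\ref{prop:ind}(i), Lemmas~\ref{lem:escape}(i) and \ref{lem:int}(i), and compactness, there are $r,c>0$ such that the following holds from every point of $D_k$. The time $\tau_r$ is finite and the path has a limit at $\tau_r$. Moreover, with probability at least $c$ the path dies or spends time $c$ in $\{\delta\ge c\}$ by time $\tau_r$.

Repeat this trial at each return to $D_k$. If a trial ends in death, the first alternative holds. If there are infinitely many trials for some $k$, conditional Borel--Cantelli gives the third. Otherwise $|Y_t|\to\infty$.

(ii) Non-attracting points carry no mass, by Proposition~\ref{prop:ind}(iii). By a countable covering and inner regularity, it suffices to treat a compact set $E\subset E_0$ as above.

\emph{Suppose $E$ is null.} Choose $H$ so large that $\Q_y(\mathcal G_H)\ge\frac34$. On $\mathcal G_H\cap\{Y_{\zeta-}\in E\}$ we have $d_E(y_n)\le\sum_{j\ge n}|x_j|\le CH|x|e^{-\lambda n}$. So $J=\infty$ on this event if $H$ is large. Let $\phi$ be continuous with $\mathbf 1_E\le\phi\le1$. On the same event $V_\phi(y_n)\to1$, by \eqref{eq:tail}. Thus \eqref{eq:V} gives
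\[
\Q_y(Y_{\zeta-}\in E)\le\tfrac14+V_\phi(y)+C(H^2|x|)^\eta .
\]
As $\phi\downarrow\mathbf 1_E$, $V_\phi(y)\to0$ by Lemma~\ref{lem:tv}. So $\Q_y(Y_{\zeta-}\in E)\le\frac12$ whenever $|x|$ is small. By L\'evy's zero--one law, this probability vanishes for every starting point.

\emph{Suppose $E$ has positive measure.} Let $e$ be a density point of $E$, fix $\omega\in\Omega$, and let $y=(e,t\omega)$ with $t\downarrow0$. The laws $P_e(y,\cdot)$ are dilates about $e$ of one absolutely continuous law. Hence $V_{\mathbf 1_E}(y)\to1$.

We bound the two ways in which $J$ can be finite. For $n<J$, the operator $L$ is within $C(H^2te^{-\lambda n})^\alpha$ of the conservative model $L_{e(y_n)}$ on $B(y_n,|x_n|/2)$. Apply \eqref{eq:safe} to the first step and \eqref{eq:two} to the later ones. The bounds form a geometric series, so for fixed $H$ the probability that $J$ is reached by death tends to zero with $t$.

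If instead $J<\infty$ is reached alive and $\mathcal G_H$ occurs, then $d_E(y_J)>H|x_J|$. In that case $V_{\mathbf 1_E}(y_J)\le CH^{-\nu}$ by \eqref{eq:tail}. Now \eqref{eq:good} and \eqref{eq:V} give
\[
\liminf_{t\downarrow0}\Q_y(J=\infty)\ge1-CH^{-\nu},
\]
which is positive for large $H$. On $\{J=\infty\}$ the path converges to a point of $E$. Positivity extends to all starting points by the strong maximum principle.

(iii) By (ii), it suffices to consider paths converging to $E_0$. By \eqref{eq:good}, such a path almost surely satisfies
\begin{equation}\label{eq:geom}
\sup_{T_n\le t<\zeta}|Y_t-Y_{\zeta-}|\le e^{-\lambda n/2}\qquad\text{for all large }n .
\end{equation}
Fix $0<s<\alpha\lambda/2$. For large $n$, \eqref{eq:two} bounds by $Ce^{-\kappa sn/2}$ the probability that $d_{E_0}(y_{n-1})\le e^{-\lambda(n-1)/2}$, $T_n<\zeta$, and $[T_n,T_{n+1}]$ is $e^{-sn}$-bad. By Borel--Cantelli, our paths satisfy $\int_{T_n}^{T_{n+1}}\delta^{-2}dt\le e^{sn}$ for all large $n$. Since $s$ can be arbitrarily small, \eqref{eq:geom} gives
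\[
\int_0^\zeta|Y_t-Y_{\zeta-}|^\beta\,\delta(Y_t)^{-2}dt<\infty\qquad\text{for every }\beta>0 .
\]
This settles the mild case.

For the heavy case, fix $K'$ in a countable base of open subcones of $K$. By Lemmas~\ref{lem:escape}(iii) and \ref{lem:int}(i), with probability at least $c$ a path from any $y$ dies or spends time $c|x|^2$ in $\{X\in K'\}$ before $|X|$ leaves $[c|x|,C|x|]$. A path converging to the spine survives infinitely many such trials. Since $\delta\le|X|$, conditional Borel--Cantelli gives $\int_0^\zeta\mathbf 1_{\{X_t\in K'\}}\delta(Y_t)^{-2}dt=\infty$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:mart} and Corollary~\ref{cor:main}}
\begin{proof}[Proof of Theorem~\ref{thm:mart}]
The diffusion of $\Lt$ is a time change of the diffusion of $L$. In terms of the latter, its lifetime is $\int_0^\zeta q^{-1}dt$, and the integral in \eqref{eq:mass} is $\int_0^\zeta|\theta|^2q^{-1}dt$. By Lemma~\ref{lem:mass}, the supermartingale $S$ fails to be a martingale exactly when, with positive probability, the first integral is finite and the second is infinite.

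By Theorem~\ref{thm:exit}(i) and \eqref{eq:noexp}, the first integral can be finite only if the path converges to a boundary point. By Theorem~\ref{thm:exit}(iii), the event in question is almost surely the event that $Y_{\zeta-}$ is leaking. The leaking points form a Borel set, so Theorem~\ref{thm:exit}(ii) completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By Lemma~\ref{lem:mass}, Theorem~\ref{thm:exit}(i) and \eqref{eq:noexp}, statement (i) says that under $\Qt_y$ the path almost surely does not converge to a boundary point. So (ii) implies (i), by Theorem~\ref{thm:exit}(ii). Clearly (iii) implies (ii). If (iii) fails at a point, then Proposition~\ref{prop:ind}(ii) or Lemma~\ref{lem:walk}(ii) gives convergence to the boundary with positive probability from nearby starting points, hence from all. Thus (i) implies (iii).
\end{proof}

\section{Applications to multi-factor stochastic volatility models}\label{sec:appl}

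\subsection{A class of operators on orthants}
Let $D=\R^k\times(0,\infty)^n$, with points $y=(w,x)$. Write $\omega=x/|x|$ and $1/x=(1/x_1,\dots,1/x_n)$. Consider
\begin{equation}\label{eq:class}
L=\tfrac12\tr\big(a(y,\omega)\nabla^2\big)+\big(\Theta(y,\omega,1/x)+b^0(y)\big)\cdot\nabla .
\end{equation}
We assume the following, uniformly for $y$ in bounded subsets of $\overline D$ and $\omega$ in the closed positive part of the sphere. The matrix $a$ is positive definite and $\alpha$-H\"older. The function $\Theta(y,\omega,\xi)$ is Lipschitz and positively homogeneous of degree one in $\xi$, and $\alpha$-H\"older in $(y,\omega)$ for $|\xi|=1$. The drift $b^0$ is bounded.

\begin{proposition}\label{prop:class}
An operator of the form \eqref{eq:class} is regular singular, with $\Sigma_m$ the set where exactly $m$ of the $x_i$ vanish. Let $I$ index the vanishing coordinates of a boundary point $p$. The tangent model at $p$ is obtained by setting $y=p$, dropping $b^0$, and replacing $1/x_j$ by $0$ for $j\notin I$. If $|I|<n$, the variable $\omega$ is also frozen at its value at $p$.

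If $a$ and $\Theta$ do not depend on their first argument and $|b^0|\le C(1+|y|)$, there is no explosion at infinity.
\end{proposition}

\begin{proof}
Use the charts $\Phi(y)=p+Ry$, with coordinates reordered and with $R\le\frac12\min_{j\notin I}x_j(p)$. In such a chart the terms $R/x_j$, $j\notin I$, are bounded, and $\omega$ is Lipschitz if $|I|<n$. The operations described therefore change the operator by at most $C|y-z|^\alpha+C\delta$, which gives \eqref{eq:rate}. The tangent models are again of the form \eqref{eq:class}, with $b^0=0$ and no dependence on the first argument. For such operators the same computation holds with $R=\frac12\min_{j\notin I}x_j(p)$ and constants independent of $p$. They are regular by induction on $n$.

For the last claim, note that $M=L-b^0\cdot\nabla$ is a regular model. Let $r(y)=c_1/(1+|y|)$, with $c_1$ small. If $\delta(y)\le2r(y)$, then $L$ is an $\eps_{1/2}$-perturbation of $M$ on $B(y,r(y))$. Otherwise its drift is at most $C/r(y)$ on that ball. In both cases, by Lemmas~\ref{lem:escape}(i) and \ref{lem:int}(i), with probability at least $c$ the path dies in the ball or stays in it for a time $r(y)^2$. The centres of successive balls satisfy $(1+|y_l|)^2\le(1+|y_0|)^2+3l$, so $\sum r(y_l)^2=\infty$. By conditional Borel--Cantelli, crossing infinitely many of these balls takes infinite time.
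\end{proof}

\subsection{Correlated factors with singularities on all faces}
Let $Z^1,\dots,Z^d,B^1,\dots,B^d$ be Brownian motions with constant correlations. Assume that the correlation matrix of $Z$ is positive definite, and write $d\langle Z^i,B^j\rangle=\rho_{ij}dt$. The $B^j$ may coincide. Consider the multi-factor $4/2$ model
\[
dY^i=(\alpha_i-\kappa_iY^i)dt+\eta_i\sqrt{Y^i}\,dZ^i,\qquad\frac{dS}S=\sum_{j=1}^d\Big(u_j\sqrt{Y^j}+\frac{v_j}{\sqrt{Y^j}}\Big)dB^j,
\]
with $\eta_i>0$ and the other parameters real, stopped if a factor reaches zero. The case $u=0$ is a multi-factor $3/2$ model. Put
\[
A_{ij}=\Big(\frac{2\alpha_i}{\eta_i^2}-\frac12\Big)\mathbf 1_{\{i=j\}}+\frac{2\rho_{ij}v_j}{\eta_j}.
\]
Call a nonempty set $I\subset\{1,\dots,d\}$ attracting if the following model is attracting:
\[
dX^i=\sum_{j\in I}\frac{A_{ij}}{X^j}\,dt+dZ^i,\qquad i\in I .
\]

\begin{theorem}\label{thm:42}
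The price $S$ is a true martingale if and only if no attracting set $I$ contains an index $j$ with $v_j\ne0$. If $2\alpha_i\ge\eta_i^2$ for all $i$, this holds if and only if no set is attracting.
\end{theorem}

\begin{proof}
In the coordinates $X^i=2\sqrt{Y^i}/\eta_i$, the shifted drift is $\sum_jA_{ij}/x_j$ plus a linear term, and the covariance is constant. So Proposition~\ref{prop:class} applies, with $q=1$. On the face with index set $I$, the function $|\theta|^2$ is locally bounded if $v_j=0$ for all $j\in I$. If $v_j\ne0$ for some $j\in I$, it is heavy: take a cone in which $x_j$ is a fixed small fraction of the other coordinates in $I$, up to a factor of two. Apply Theorem~\ref{thm:mart} and Corollary~\ref{cor:main}.
\end{proof}

A singleton $\{i\}$ is attracting exactly when $2\alpha_i-\eta_i^2+2\rho_{ii}\eta_iv_i<0$, which is the known one-factor threshold \cite[Sec.~6]{BX26}. For $|I|=2$ the angular diffusion is scalar, so $\Fb$ is obtained by quadrature. The next model, in which the correlations depend on the state, has a closed-form threshold in every dimension.

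\begin{example}[loss of mass at the vertex only]\label{ex:vertex}
Take independent $Z^i$ and $\eta_i=\eta$. Suppose $n_i:=2\alpha_i/\eta^2\ge1$, and put $n=\sum_in_i$. Let the asset have correlation $\rho$ with the total $\sum_iY^i$:
\[
\frac{dS}S=\sum_j\frac{v_j}{\sqrt{Y^j}}\,dB,\qquad dB=\rho\sum_i\Big(\frac{Y^i}{\sum_jY^j}\Big)^{1/2}dZ^i+\sqrt{1-\rho^2}\,dB^\perp ,
\]
where $B^\perp$ is independent of $Z$. Then $S$ is a true martingale if and only if
\begin{equation}\label{eq:gamma}
n-1+\frac{2\rho}\eta\,\frac{\Gamma(n)}{\Gamma(n-\frac12)}\sum_{j=1}^dv_j\,\frac{\Gamma(n_j-\frac12)}{\Gamma(n_j)}\ \ge\ 0 .
\end{equation}
Indeed, up to a linear term the shifted drift of $X^i$ is $(n_i-\frac12)/x_i+(2\rho/\eta)\,\omega_i\sum_jv_j/x_j$. Away from the vertex, the normal part of each tangent model consists of independent Bessel processes of dimensions $2n_i\ge2$. So no such point is attracting. At the vertex the Girsanov term is radial and leaves the angular diffusion unchanged. That diffusion is conservative, and under $\pi$ the vector $(\omega_i^2)$ has the Dirichlet law with parameters $(n_i)$. Finally,
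\[
F=1-n-\frac{2\rho}\eta\sum_j\frac{v_j}{\omega_j},\qquad\int\frac{d\pi}{\omega_j}=\frac{\Gamma(n_j-\frac12)\,\Gamma(n)}{\Gamma(n_j)\,\Gamma(n-\frac12)},
\]
and Corollary~\ref{cor:main} gives \eqref{eq:gamma}. If $d\ge2$ and some $\rho v_j<0$, then $\sup F=\infty$. A test based on pointwise bounds for the radial drift then cannot establish the martingale property for any value of the parameters.
\end{example}

\subsection{Absorption with retained mass}

\begin{example}[a criterion that depends on Lebesgue measure]\label{ex:cantor}
Let $g:\R\to[0,1]$ be smooth. On $\R\times(0,\infty)^2$, with independent Brownian motions, consider
\[
dZ=dW^0,\qquad dX^i=\frac{1-g(Z)}{2X^i}\,dt+dW^i\quad(i=1,2),\qquad\frac{dS}S=-2\,\frac{X^1dW^1+X^2dW^2}{|X|^2},
\]
stopped at the boundary. Then
\[
S\text{ is a true martingale}\iff\{g=0\}\text{ has Lebesgue measure zero}.
\]
The shifted operator has the form \eqref{eq:class}, and $\Lt|y|^2\le1$ gives \eqref{eq:noexp}. On the open faces $\theta$ is locally bounded, so no point of them is leaking. On the edge $\{x=0\}$ the function $|\theta|^2$ is heavy. The angular diffusion at $z$ is that of two independent Bessel processes of dimension $2-g(z)$. It is conservative exactly when $g(z)=0$, and then $F\equiv1$. So the leaking set is $\{g=0\}$, and Theorem~\ref{thm:mart} applies.

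Every closed subset of $\R$ is the zero set of such a $g$. A null Cantor set gives a martingale, and a Cantor set of positive measure gives a strict local martingale.
\end{example}

\section{Conclusion}\label{sec:concl}

For regular singular diffusions the one-dimensional theory carries over to every dimension. Boundary strata take the place of endpoints, the mean Fichera drift decides accessibility, and the martingale criterion is required at almost every point of each stratum. In codimension three and higher, $\Fb$ is in general an ergodic average without a closed form, although test functions bound it from both sides.

The theorems do not cover cusps, or boundaries at which the noise degenerates to different orders in different directions in a way that coordinates cannot remove. Nor do they cover singularities at which the drift dominates the noise, as in the explosions studied by Lions--Musiela \cite{LM07}. Some rate is needed in \eqref{eq:rate}: in \cite[Ex.~3.2]{BX26}, logarithmic perturbations of one critical model give both possible answers.

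\appendix
\section{Proof of the loss-of-mass formula}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:mass}]
Let $\zeta_n\uparrow\zeta$ be the exit times from a relatively compact exhaustion of $D$. By Girsanov's theorem, $\Qt_y$ has density $S_{T\wedge\zeta_n}$ with respect to $\Prob_y$ on $\cF_{T\wedge\zeta_n}$. These densities converge $\Prob_y$-almost surely to $S_T$. The Lebesgue decomposition along this filtration gives
\[
\E_y[S_T]=\Qt_y\big(\limsup_nS_{T\wedge\zeta_n}<\infty\big).
\]
Under $\Qt_y$, $\log S$ is a continuous local martingale plus half of its quadratic variation $\int|\theta|^2dt$. So it has a finite limit at $T\wedge\zeta$ where this integral is finite, and it tends to $+\infty$ elsewhere. The integral is finite on $\{\zeta>T\}$, which proves \eqref{eq:mass}.

If $\Prob_y(\zeta=\infty)=1$, let $n\to\infty$ in $\E_y[S_T;\zeta_n>T]=\Qt_y(\zeta_n>T)$.
\end{proof}

\begin{thebibliography}{99}
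\bibitem{Bas98} R.~F. Bass, \emph{Diffusions and elliptic operators}, Springer, 1998.
\bibitem{BP87} R.~F. Bass and \'E. Pardoux, \emph{Uniqueness for diffusions with piecewise constant coefficients}, Probab. Theory Related Fields \textbf{76} (1987), 557--572.
\bibitem{BX26} E. Bayraktar and H. Xing, \emph{Necessary and sufficient conditions for the martingale property of stochastic exponentials driven by multi-dimensional diffusions}, arXiv:2611.07083 (2026).
\bibitem{BS18} C. Bruggeman and A. Sarantsev, \emph{Multiple collisions in systems of competing Brownian particles}, Bernoulli \textbf{24} (2018), 156--201.
\bibitem{CG18} D. Criens and K. Glau, \emph{Absolute continuity of semimartingales}, Electron. J. Probab. \textbf{23} (2018).
\bibitem{EP19} C.~L. Epstein and C.~A. Pop, \emph{Transition probabilities for degenerate diffusions arising in population genetics}, Probab. Theory Related Fields \textbf{173} (2019), 537--603.
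\bibitem{FJK84} E.~B. Fabes, D.~S. Jerison and C.~E. Kenig, \emph{Necessary and sufficient conditions for absolute continuity of elliptic-harmonic measure}, Ann. of Math. \textbf{119} (1984), 121--141.
\bibitem{Fel52} W. Feller, \emph{The parabolic differential equations and the associated semi-groups of transformations}, Ann. of Math. \textbf{55} (1952), 468--519.
\bibitem{GT01} D. Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.
\bibitem{GM26} P. Guasoni and E. Mayerhofer, \emph{Stochastic differential equations on the simplex}, arXiv:2611.27309 (2026).
\bibitem{Kha67} R.~Z. Khasminskii, \emph{Necessary and sufficient conditions for the asymptotic stability of linear stochastic systems}, Theory Probab. Appl. \textbf{12} (1967), 144--147.
\bibitem{KW91} Y. Kwon and R.~J. Williams, \emph{Reflected Brownian motion in a cone with radially homogeneous reflection field}, Trans. Amer. Math. Soc. \textbf{327} (1991), 739--780.
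\bibitem{Lam60} J. Lamperti, \emph{Criteria for the recurrence or transience of stochastic process.~I}, J. Math. Anal. Appl. \textbf{1} (1960), 314--330.
\bibitem{Lep15} D. L\'epingle, \emph{A two-dimensional oblique extension of Bessel processes}, arXiv:1506.05591 (2015).
\bibitem{LM07} P.-L. Lions and M. Musiela, \emph{Correlations and bounds for stochastic volatility models}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{24} (2007), 1--16.
\bibitem{MU12} A. Mijatovi\'c and M. Urusov, \emph{On the martingale property of certain local martingales}, Probab. Theory Related Fields \textbf{152} (2012), 1--30.
\bibitem{Pin95} R.~G. Pinsky, \emph{Positive harmonic functions and diffusion}, Cambridge University Press, 1995.
\bibitem{Ram88} S. Ramasubramanian, \emph{Hitting of submanifolds by diffusions}, Probab. Theory Related Fields \textbf{78} (1988), 149--163.
\bibitem{Ruf15} J. Ruf, \emph{The martingale property in the context of stochastic differential equations}, Electron. Commun. Probab. \textbf{20} (2015).
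\bibitem{VW85} S.~R.~S. Varadhan and R.~J. Williams, \emph{Brownian motion in a wedge with oblique reflection}, Comm. Pure Appl. Math. \textbf{38} (1985), 405--443.
\end{thebibliography}
\end{document}
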